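\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Reconstruction from the magnitude of random subspace components]{A sharp threshold for signal reconstruction from the magnitude of random subspace components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many random $k$-dimensional subspaces of $\R^d$ are needed for a semidefinite feasibility problem to recover all signals simultaneously from the norms of their subspace components. Bachoc and Ehler showed that $c_1d$ subspaces suffice, with an unspecified constant $c_1$ that may depend on $k$. For $\min(k,d-k)\to\infty$, we determine the optimal constant. It is $\alpha_*=7.014\ldots$, given by an elementary equation. Above $\alpha_*d$ subspaces every signal is recovered, and below, some signal has the same measurements as a positive definite matrix. We also prove that $10d$ subspaces suffice for all $k\leq d/2$, and $21d$ for all $k<d$. Reconstruction is stable, with the optimal dependence on $k$ and $d$.
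\end{abstract}

\maketitle

\section{Introduction}

In phase retrieval by projections, one wants to determine $\pm x\in\R^d$ from the norms $\{\|P_{V_j}x\|\}_{j=1}^n$, where $P_{V_j}$ is the orthogonal projector onto a $k$-dimensional subspace $V_j$. The squared norms are linear in $xx^*$, so one can search for a positive semidefinite matrix that matches them. For $k=1$, this is the feasibility version \cite{DH} of PhaseLift \cite{CSV}, and Cand\`es and Li \cite{CL} proved that a number of random lines proportional to $d$ recovers all signals at once. The main result of Bachoc and Ehler \cite[Theorem 5.1]{BE} extends this to $k>1$: if $n\geq c_1d$ subspaces are drawn independently and uniformly, then all signals are recovered with probability at least $1-e^{-c_2n}$. The constants are not specified and may depend on $k$.

Two questions arise. What is the best constant $c_1$? Is there one moderate constant that serves all $k$? We answer the first when the dimension and the codimension of the subspaces are large, and the second in general.

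\smallskip
\noindent
\textbf{Subspaces of large dimension:}
Theorem \ref{th:sharp} shows that, as $\min(k,d-k)\to\infty$ at any rate, simultaneous recovery has a sharp threshold at
\[
n=\alpha_*d,\qquad \alpha_*=7.014\ldots.
\]
Since $2d-1$ generic subspaces already make the measurements injective \cite{Ed}, the convex relaxation costs a factor of about $3.5$.

The guarantees that followed \cite{BE} concern random cubatures of fixed rank \cite{EGK}, matrices of higher rank \cite{KKRT}, heavy tails \cite{HL}, and sharp condition numbers for $k=1$ \cite{SX}. They leave the constant in the number of measurements unspecified. The transition studied in \cite{ASH} is that for one fixed signal, which is a weaker requirement. For measurement matrices with independent Gaussian entries and rank proportional to $d$, explicit sufficient conditions for simultaneous recovery were derived in \cite{OH} from Gordon's inequality \cite{Go}. We are not aware of earlier matching bounds for the simultaneous recovery of rank-one matrices.

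The threshold has a geometric meaning. After centering and rescaling, the measurements of the positive definite matrices of trace one essentially fill a ball of radius $\sqrt{2d}$. Recovery breaks down when the measurements of some unit vector enter this ball, and it turns out that no other obstruction occurs earlier. To prove recovery, we use Gordon's inequality with exponential moments, an idea of Stojnic \cite{St}. To prove failure, we count minima with the Kac--Rice formula, as is done for spherical spin glasses in \cite{ABC,Su}, and we retain only those that are globally optimal, in the spirit of Huang and Sellke \cite{HS}.

\smallskip
\noindent
\textbf{Subspaces of arbitrary dimension:}
Theorem \ref{th:all} shows that $n\geq 10d$ suffices for every $k\leq d/2$, including the classical case $k=1$, and that $n\geq21d$ suffices for every $k<d$. The constants in the failure probability are absolute. Thus, the asymptotically optimal constant $c_1(k)$ for fixed $k$ satisfies $c_1(k)\leq10$ and $\lim_{k\to\infty}c_1(k)=\alpha_*$. We do not determine the exact value of $c_1(k)$ for an individual $k$, and we treat real signals only.

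\smallskip
\noindent
\textbf{Outline:}
Section \ref{sec:setup} contains the notation, basic estimates, and the definition of $\alpha_*$. The sharp threshold is derived in Section \ref{sec:sharp}. Arbitrary dimensions and noise are treated in Section \ref{sec:all}. Four longer proofs are given in the appendices.

\section{Phase retrieval, random projectors, and the constant $\alpha_*$}\label{sec:setup}

\subsection{The feasibility problem}
Let $\mathscr H$ be the space of symmetric $d\times d$ matrices with $\langle X,Y\rangle=\trace(XY)$. We write $\|\cdot\|_1$, $\|\cdot\|_{HS}$, and $\|\cdot\|_\infty$ for the nuclear, Frobenius, and operator norms, and $\|\cdot\|$ for the Euclidean norm of a vector. Throughout, $1\leq k<d$, the subspaces $V_1,\ldots,V_n$ are independent and uniformly distributed in the Grassmann space $\mathcal G_{k,d}$, and $P_j:=P_{V_j}$. For $x\in\R^d$, we consider
\begin{equation}\label{eq:sdp}
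\text{find } X\succeq0\quad\text{such that}\quad \langle X,P_j\rangle=\|P_jx\|^2,\quad j=1,\ldots,n.
\end{equation}
We put
\[
\kappa:=\min(k,d-k),\qquad \nu:=\sqrt{2k(d-k)/d^3},\qquad\text{so that}\quad \kappa\leq(d\nu)^2\leq2\kappa .
\]

\begin{definition}
For $\mu>0$, the collection $\{V_j\}_{j=1}^n$ is \emph{$\mu$-stable} if
\[
\frac1n\sum_{j=1}^n|\langle xx^*-X,P_j\rangle|\geq\mu\nu\|xx^*-X\|_1,\quad\text{for all $x\in\R^d$ and $X\succeq0$.}
\]
\end{definition}
In this case, $xx^*$ is the unique solution to \eqref{eq:sdp} for every $x$.

\subsection{Normalized projectors}
Let $A_j:=\nu^{-1}(P_j-\frac kdI)$. Let $W,W_1,W_2,\ldots$ be independent standard Gaussian elements of $\mathscr H$, so that $\langle W,H\rangle$ has variance $\|H\|_{HS}^2$. We shall compare the operators
\[
\A_n(H):=(\langle A_j,H\rangle)_{j=1}^n,\qquad \W_n(H):=(\langle W_j,H\rangle)_{j=1}^n .
\]
We have $\E A_j=0$ and $\A_n(I)=0$. The eigenvalues $c_1,\ldots,c_d$ of $A_j/d$ satisfy
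\begin{equation}\label{eq:eig}
\sum_ic_i=0,\qquad\sum_ic_i^2=\tfrac12,\qquad|c_i|\leq\kappa^{-1/2},
\end{equation}
and the second moment formula in \cite[Remark 3.2]{BE} reads
\begin{equation}\label{eq:cov}
\E\langle A_j,H\rangle^2=\frac{d^2}{(d+2)(d-1)}\|H\|_{HS}^2,\quad\text{if }\trace(H)=0.
\end{equation}

\begin{lemma}\label{lem:basic}
\textnormal{(a)} If $\|H\|_1\leq1$ and $|t|\leq\sqrt\kappa/4$, then $\E e^{t\langle A_j,H\rangle}\leq e^{t^2}$.

\textnormal{(b)} For fixed $m$ and $\kappa\to\infty$, the upper left $m\times m$ block of $A_j$ converges in distribution to that of $W$.

\textnormal{(c)} There is an absolute constant $C_0\geq1$ such that, for $n\geq d$ and with probability at least $1-e^{-n}$, all $H\in\mathscr H$ and $S\subset\{1,\ldots,n\}$ satisfy
\begin{equation}\label{eq:ui}
\frac1n\sum_{j\in S}|\langle A_j,H\rangle|\leq C_0\big(\sqrt{|S|/n}+\kappa^{-1/2}\big)\|H\|_1\leq 2C_0\|H\|_1.
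\end{equation}
\end{lemma}
\begin{proof}
(a) By convexity, we may take $H=xx^*$ with $x\in S^{d-1}$. Then $\langle A_j,H\rangle$ is distributed as $d\sum_ic_ig_i^2/\|g\|^2$, where $g$ is a standard Gaussian vector. This ratio is independent of $\|g\|^2/d$, whose mean is one. Jensen's inequality gives $\E e^{t\langle A_j,H\rangle}\leq\E e^{t\sum_ic_i(g_i^2-1)}\leq e^{2t^2\sum_ic_i^2}$.

(b) Let $G\in\R^{d\times m}$ be standard Gaussian with rows $g_i^*$, and let $B=(G^*G/d)^{-1/2}$. The block is distributed as $B\sum_ic_i(g_ig_i^*-I)B$. Now use $B\to I$, \eqref{eq:eig}, and the central limit theorem.

(c) We must bound $\|\sum_{j\in S}\pm A_j\|_\infty$ for all $S$ and all signs. For a unit vector $x$, part (a) yields
\[
\Prob\Big(\Big|\sum_{j\in S}\pm x^*A_jx\Big|>t\Big)\leq2\exp\Big(-\min\Big(\frac{t^2}{4|S|},\frac{t\sqrt\kappa}8\Big)\Big).
\]
Take a union bound over the $3^n$ signed sets and a $\frac14$-net of $S^{d-1}$ with at most $9^d$ points.
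\end{proof}

We shall also use Gaussian concentration, the fact that $\E\|W\|_\infty=(1+o(1))\sqrt{2d}$, and the standard net estimate
\begin{equation}\label{eq:Wnorm}
\Prob\Big(\max_{\|H\|_1\leq1}\|\W_n(H)\|>C\sqrt{n+d}+t\Big)\leq e^{-t^2/2},\quad t\geq 0.
\end{equation}

\subsection{The constant $\alpha_*$}
For $0<q<\frac12$, we define
\[
\alpha(q):=\frac{(1+q)^3}{q},\qquad
\Theta(q):=\frac{\alpha(q)}2\Big(1+\log\frac{2q}{1+q}\Big)-\log q-\frac{(1+q)(3+q)}2 .
\]
The function $\alpha(q)$ is decreasing, and $\Theta'(q)=\frac12\alpha'(q)\log\frac{2q}{1+q}>0$. Since $\Theta(1/3)=-0.032\ldots$ and $\Theta(0.355)=0.0020\ldots$, the function $\Theta$ has a unique zero $q_*$, and $1/3<q_*<0.355$. We put
\[
\alpha_*:=\alpha(q_*)>\alpha(0.355)>7 .
\]
Numerically, $q_*=0.3535\ldots$ and $\alpha_*=7.014\ldots$.

The function $\Theta$ will arise from the increasing concave function
\[
\psi(u):=\int_0^u\big(\sqrt{1+t^2/4}-t/2\big)\,dt,\qquad u\geq0.
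\]
For $0<q\leq1$, it satisfies $\psi(\frac1q-q)=\frac{1-q^2}2-\log q$ and $\psi'(\frac1q-q)=q$. Moreover,
\begin{equation}\label{eq:taylor}
u-u^2/4\leq\psi(u)\leq u-u^2/4+u^3/24 .
\end{equation}
If $\alpha=\alpha(q)$ and $u=\frac1q-q$, then $u/\sqrt{2\alpha}=\frac1{\tilde q}-\tilde q$ with $\tilde q^2=\frac{2q}{1+q}$, and substitution gives
\begin{equation}\label{eq:Theta}
u+\psi(u)-\alpha\psi\big(u/\sqrt{2\alpha}\big)=\Theta(q).
\end{equation}
For a standard Gaussian $g\in\R^N$, the density of $\|g\|/\sqrt N$ at $r$ has the exponential rate $\frac{1-r^2}2+\log r$. Laplace's method therefore yields, locally uniformly in $u$,
\begin{equation}\label{eq:laplace}
\frac1N\log\E e^{-u\sqrt N\|g\|}\to-\psi(u),\qquad \frac1N\log\E e^{u\sqrt N\|g\|}\to\psi(u)+\frac{u^2}2 .
\end{equation}

\section{The sharp threshold for subspaces of large dimension}\label{sec:sharp}

Our main result is the following.

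\begin{theorem}\label{th:sharp}
For every $0<\eps\leq 1$, there are $\kappa_0,\mu,c>0$ such that the following holds whenever $\min(k,d-k)\geq\kappa_0$.
\begin{itemize}
\item[\textnormal{(a)}] If $n\geq(\alpha_*+\eps)d$, then, with probability at least $1-e^{-cn}$, the collection $\{V_j\}_{j=1}^n$ is $\mu$-stable. In particular, $xx^*$ is the unique solution to \eqref{eq:sdp} for all $x\in\R^d$.
\item[\textnormal{(b)}] If $n\leq(\alpha_*-\eps)d$, then, with probability at least $1-\eps$, there is $x\in S^{d-1}$ for which \eqref{eq:sdp} has a positive definite solution of trace one.
\end{itemize}
\end{theorem}

No relation between $k$ and $d$ is assumed, so that $k$ can be a large constant or proportional to $d$. The false solution in (b) has the correct trace. Hence, neither trace minimization nor the knowledge of $\|x\|$ lowers the threshold.

We begin with a deterministic condition for stability. Let
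\[
\K:=\{xx^*-Y:\ x\in S^{d-1},\ Y\succeq0,\ \trace(Y)=1,\ Yx=0\}.
\]

\begin{proposition}\label{prop:det}
Suppose that \eqref{eq:ui} holds and that, for some $0<\mu\leq1$,
\begin{equation}\label{eq:margin}
\frac1n\sum_{j=1}^n|\langle A_j,H\rangle+\theta|\geq\mu,\quad\text{for all $H\in\K$ and $\theta\in\R$.}
\end{equation}
If $\sqrt{k/2}\geq64C_0^2/\mu$, then $\{V_j\}_{j=1}^n$ is $\frac\mu4$-stable.
\end{proposition}
\begin{proof}
Let $H=xx^*-X$ with $X\succeq0$, scaled to $\|H\|_1=1$, and let $\tau=\trace(H)$. We need a lower bound on
\[
J:=\frac1{n\nu}\sum_j|\langle P_j,H\rangle|=\frac1n\sum_j\Big|\langle A_j,H\rangle+\frac{k\tau}{d\nu}\Big|.
\]
If $|\tau|\geq\mu/(16C_0)$, then $J\geq|\tau|\sqrt{k/2}-2C_0\geq1$. Otherwise, $H$ has exactly one positive eigenvalue, namely $\frac{1+\tau}2$, and $H=\frac{1+\tau}2(vv^*-Y)+\tau Y$ with $vv^*-Y\in\K$. Thus, $J\geq\frac{1+\tau}2\mu-2C_0|\tau|\geq\mu/4$.
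\end{proof}
Note that, under \eqref{eq:ui}, the condition \eqref{eq:margin} is automatic for $|\theta|\geq4C_0+1$. The next lemma allows us to consider a single value of $n$.

\begin{lemma}\label{lem:blocks}
If $n_0$ random subspaces are $\mu$-stable with probability at least $1-\delta$, where $\delta\leq\frac1{16}$, then $n\geq n_0$ random subspaces are $\frac\mu4$-stable with probability at least $1-\delta^{n/(8n_0)}$.
\end{lemma}
\begin{proof}
Form $L=\lfloor n/n_0\rfloor\geq n/(2n_0)$ disjoint groups of size $n_0$. At least half of them are $\mu$-stable, except with probability $2^L\delta^{L/2}\leq\delta^{L/4}$.
\end{proof}

\subsection{Gaussian measurements}
The constant $\alpha_*$ comes from the operator $\W_n$.

\begin{theorem}\label{th:gauss}
Let $d\to\infty$ and $n/d\to\alpha>0$.
\begin{itemize}
\item[\textnormal{(a)}] If $\alpha>\alpha_*$, then there is $c=c(\alpha)>0$ such that, for large $d$, we have $\min_{H\in\K}\|\W_n(H)\|\geq c\sqrt d$ with probability at least $1-e^{-cd}$.
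\item[\textnormal{(b)}] If $\alpha<\alpha_*$, then $\E\min_{x\in S^{d-1}}\|\W_n(xx^*)\|^2\leq(2\alpha/\alpha_*+o(1))d$.
\end{itemize}
\end{theorem}

Both parts use the following comparison inequalities. The first is the exponential form of Gordon's inequality employed in \cite{St}.

\begin{lemma}\label{lem:compare}
\textnormal{(a)} Let $T$ be a compact subset of the sphere of radius $R$ in $\R^N$, let $f:T\to\R$ be continuous, and let $\Gamma\in\R^{n\times N}$, $g\in\R^N$, $g'\in\R^n$ be standard Gaussian. For $\beta>0$,
\[
\E e^{\beta\max_{t\in T}(f(t)-\|\Gamma t\|)}\leq e^{-\beta^2R^2/2}\;\E e^{-\beta R\|g'\|}\;\E e^{\beta\max_{t\in T}(f(t)+\langle g,t\rangle)}.
\]
\textnormal{(b)} Let $g\in\R^d$ be standard Gaussian and independent of $W$. For fixed $\beta_1,\beta_2\geq0$,
\[
\frac1d\log\E e^{\sqrt d\max_{\|y\|=1}(\beta_1y^*Wy+\beta_2\langle g,y\rangle)}\leq\frac{\beta_1^2+\beta_2^2}2+\psi\Big(\sqrt{2\beta_1^2+\beta_2^2}\Big)+o(1).
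\]
\end{lemma}
\begin{proof}
Let $\gamma$ be standard normal, and take all Gaussian objects independent. Gordon's inequality \cite{Go} states that $\min_T(\|\Gamma t\|+R\gamma-f(t))$ stochastically dominates $\min_T(R\|g'\|-\langle g,t\rangle-f(t))$. Applying the function $s\mapsto e^{-\beta s}$ gives (a).

The process $\beta_1(y^*Wy+\gamma)+\beta_2\langle g,y\rangle$ has covariance $\beta_1^2(r^2+1)+\beta_2^2r\geq(2\beta_1^2+\beta_2^2)r$, where $r=\langle y,y'\rangle$, with equality for $r=1$. By Slepian's lemma, its maximum is stochastically dominated by $(2\beta_1^2+\beta_2^2)^{1/2}\|g\|$. Now (b) follows from \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}\textnormal{(a)}]
By discarding measurements, we may assume that $\alpha=\alpha(q)$ with $1/3<q<q_*$. Put $u=\frac1q-q$ and $\beta=u\sqrt{d/2}$. For $0\leq b\leq1$, the set
\[
T_b:=\{xx^*-Y:\ x\in S^{d-1},\ Y\succeq0,\ \trace(Y)\leq1,\ Yx=0,\ \|Y\|_{HS}=b\}
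\]
lies on the sphere of radius $\sqrt{1+b^2}$ in $\mathscr H$. We have $\max_{T_b}\langle W,H\rangle\leq f_1(W)+f_2(W)$, where $f_1$ is the largest eigenvalue and
\[
f_2(W):=\max\{-\langle W,Y\rangle:\ Y\succeq0,\ \trace(Y)\leq1,\ \|Y\|_{HS}\leq b\}.
\]
Almost everywhere, the gradient of $F_1=e^{\beta f_1}$ is positive semidefinite and that of $F_2=e^{\beta f_2}$ is negative semidefinite. The Gaussian covariance identity gives
\[
\operatorname{Cov}(F_1(W),F_2(W))=\int_0^1\E\big\langle\nabla F_1(W),\nabla F_2(tW+\sqrt{1-t^2}\,W_1)\big\rangle\,dt\leq0 .
\]
By Lemma \ref{lem:compare}(b), $\log\E F_1\leq\beta^2/2+d\psi(u)+o(d)$. Since $f_2$ is $b$-Lipschitz and $f_2(W)\leq\|W\|_\infty$, Gaussian concentration gives $\log\E F_2\leq\beta^2b^2/2+du+o(d)$. The two quadratic terms cancel the first factor in Lemma \ref{lem:compare}(a). Using $R\geq1$, \eqref{eq:laplace}, and \eqref{eq:Theta}, we obtain, uniformly in $b$,
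\[
\frac1d\log\E e^{-\beta\min_{T_b}\|\W_n(H)\|}\leq u+\psi(u)-\alpha\psi\big(u/\sqrt{2\alpha}\big)+o(1)=\Theta(q)+o(1).
\]
As $\Theta(q)<0$, Markov's inequality yields $c>0$ with $\min_{T_b}\|\W_n(H)\|\geq2c\sqrt d$ except with probability $e^{-2cd}$. We take a union bound over $b\in d^{-2}\mathbb Z\cap[0,1]$. Shrinking $Y$ moves any element of $\K$ into one of these sets, by a Frobenius distance of at most $d^{-2}$. The Euclidean operator norm of $\W_n$ exceeds $d^2$ with probability less than $e^{-d^2}$ for large $d$, and the claim follows.
\end{proof}

Part (b) is proved in Appendix \ref{app:gauss}.

\subsection{From Gaussian matrices to projectors}
We transfer minima over matrices of bounded rank by Lindeberg's replacement method, cf.~\cite{Ch,MS}.

\begin{proposition}\label{prop:transfer}
Fix $m$, $C$, and a continuous function $\ell:\R\to[0,\infty)$ of polynomial growth. Let $\kappa\to\infty$ and $n\leq Cd$. Let $\N\subset\mathscr H$ be a deterministic set of at most $e^{Cd}$ matrices of rank at most $m$ and nuclear norm at most $2$. Then $M(\A_n):=\min_{H\in\N}\sum_{j}\ell(\langle A_j,H\rangle)$ satisfies
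\[
\E M(\A_n)=\E M(\W_n)+o(d),\qquad\Var M(\A_n)=O(d).
\]
\end{proposition}
\begin{proof}
For fixed $\beta>0$, the minimum differs by at most $Cd/\beta$ from
\[
-\frac1\beta\log\sum_{H\in\N}\exp\Big(-\beta\sum_j\ell(\langle A_j,H\rangle)\Big).
\]
In this expression, we replace the $A_j$ by the $W_j$ one at a time. One step changes the expectation by $\beta^{-1}\E(\log Z(A_j)-\log Z(W_j))$, where $Z(A)=\int e^{-\beta\ell(\langle A,H\rangle)}d\pi(H)\in(0,1]$ and $\pi$ is a probability measure on $\N$ that is independent of $A_j$ and $W_j$. We condition on $\pi$.

The moment $\E Z(A_j)^p$ is an average of terms $\E\prod_{i=1}^pe^{-\beta\ell(\langle A_j,H_i\rangle)}$. By orthogonal invariance, we may assume in each term that $H_1,\ldots,H_p$ are supported in the upper left $pm\times pm$ block, where they range over a compact set. Lemma \ref{lem:basic}(b) gives $\E Z(A_j)^p-\E Z(W_j)^p\to0$ uniformly in $\pi$. By Jensen's inequality and Lemma \ref{lem:basic}(a), $\E(\log Z)^2$ is bounded in both models. We may therefore replace $\log Z$ by $\log\max(Z,\eta)$ with small $\eta$, and the latter by a polynomial in $Z$. Hence, each step costs $o(1)$, uniformly. Letting $\beta\to\infty$ afterwards proves the first claim.

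Deleting the $j$-th term lowers the minimum by an amount between $0$ and $\ell(\langle A_j,H^{(j)}\rangle)$, where the new minimizer $H^{(j)}$ is independent of $A_j$. The Efron--Stein inequality gives the second claim.
\end{proof}

\subsection{Measurements of positive definite matrices}
Proposition \ref{prop:transfer} only yields approximate information, whereas Theorem \ref{th:sharp}(b) asserts an exact solution. The next two results close this gap. In both, we assume that $k\leq d/2$, $k\to\infty$, and $d\leq n\leq8d$.

\begin{proposition}\label{prop:ball}
Let $0<\delta<\frac12$ be fixed, and let $1\leq b=o(\sqrt k)$. With probability tending to one, every $z\in\R^n$ with $\|z\|\leq(1-\delta)\sqrt{2d}$ and $\|z\|_{\ell_\infty}\leq b$ equals $\A_n(X)$ for some positive definite $X$ of trace one.
\end{proposition}

Some restriction on the entries of $z$ is necessary, because $\langle X,P_j\rangle\geq0$. It can be met by slightly moving the signal.

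\begin{lemma}\label{lem:flat}
Let $C$ be fixed. With probability tending to one, for every $x_0\in S^{d-1}$ with $\sum_j(x_0^*A_jx_0)^8\leq Cd$, there is $x\in S^{d-1}$ such that
\[
\|\A_n(xx^*)\|\leq\|\A_n(x_0x_0^*)\|+o(\sqrt d),\qquad\|\A_n(xx^*)\|_{\ell_\infty}=O(k^{1/3}),
\]
with deterministic error terms.
\end{lemma}

The proofs are in Appendices \ref{app:ball} and \ref{app:flat}.

\subsection{Proof of Theorem \ref{th:sharp}}
It suffices to argue along an arbitrary sequence of pairs $(k,d)$ with $\kappa\to\infty$, provided that $\mu$ and $c$ depend on $\eps$ only.

\begin{proof}[Proof of \textnormal{(a)}]
By Lemma \ref{lem:blocks}, we may take $n=\lceil(\alpha_*+\eps)d\rceil$. We shall verify \eqref{eq:margin}.

The component of $(\langle W_j,\cdot\rangle)_{j\in S}$ orthogonal to the constant vectors is a copy of $\W_{|S|-1}$. Let $c$ be the constant of Theorem \ref{th:gauss}(a) for $\alpha_*+\eps/2$. If $\delta>0$ is small, then a union bound shows that, with probability tending to one,
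\[
\sum_{j\in S}(\langle W_j,H\rangle+\theta)^2\geq c^2d,\quad\text{for all $H\in\K$, $\theta\in\R$, and $|S|\geq(1-\delta)n$.}
\]
On this event, at least $\delta n$ of the numbers $|\langle W_j,H\rangle+\theta|$ are at least $c\sqrt{d/n}$. Thus, with $\ell_\theta(t):=\min(|t+\theta|,1)$, there is $\mu=\mu(\eps)\in(0,1)$ such that, for all $\theta$ and large $d$,
\[
\E\min_{H\in\K}\sum_j\ell_\theta(\langle W_j,H\rangle)\geq4\mu n .
\]

Fix $m$, and let $\K_m$ consist of the elements of $\K$ of rank at most $m+1$. It has a $\frac\mu{4C_0}$-net $\N\subset\K_m$ in the nuclear norm with $\log|\N|=O(d)$. By Proposition \ref{prop:transfer} and the bounded differences inequality, for each fixed $\theta$, we have $\min_\N\sum_j\ell_\theta(\langle A_j,H\rangle)\geq3\mu n$ with probability at least $1-e^{-\mu^2n}$ once $\kappa$ is large. We apply this on a grid of mesh $\mu/2$ in $[-4C_0-1,4C_0+1]$. Except with exponentially small probability, \eqref{eq:ui} holds as well, and then
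\begin{equation}\label{eq:Km}
\frac1n\sum_j|\langle A_j,H\rangle+\theta|\geq2\mu,\quad\text{for all $H\in\K_m$ and $|\theta|\leq4C_0+1$.}
\end{equation}

We remove the rank restriction by Maurey's sampling argument, keeping the subspaces fixed. Let $xx^*-Y\in\K$. Draw $y_1,\ldots,y_m$ independently from an orthonormal eigenbasis of $Y$, with the eigenvalues as probabilities. Then $Y_m=\frac1m\sum_iy_iy_i^*$ has mean $Y$, and $xx^*-Y_m\in\K_m$. For a unit vector $y$ and $L>0$, the set $S=\{j:|y^*A_jy|>L\}$ has at most $2C_0n/L$ elements by \eqref{eq:ui}. A second application of \eqref{eq:ui} gives $\frac1n\sum_{j\in S}|y^*A_jy|\leq\mu/4$ if $L=L(\mu)$ and $\kappa$ are large. Splitting each $y_i^*A_jy_i$ at the level $L$, we obtain
\[
\E\,\frac1n\|\A_n(Y-Y_m)\|_{\ell_1}\leq\frac L{\sqrt m}+\frac\mu2\leq\mu,\quad\text{for $m=\lceil4L^2/\mu^2\rceil$.}
\]
With this $m$, \eqref{eq:Km} implies \eqref{eq:margin}, and Proposition \ref{prop:det} concludes the proof.
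\end{proof}

\begin{proof}[Proof of \textnormal{(b)}]
We may take $n=\lfloor(\alpha_*-\eps)d\rfloor$. Since $X$ and $xx^*$ are to have the same trace, the assertion is invariant under passing to the complements $V_j^\perp$, and we may assume that $k\leq d/2$.

Let $\N$ be a net of $S^{d-1}$ of small fixed mesh with $\log|\N|=O(d)$, and let $\rho=\min_{x\in\N}\|\W_n(xx^*)\|$. Theorem \ref{th:gauss}(b) and \eqref{eq:Wnorm} give $\E\rho^2\leq2(1-3\delta)d$ for some $\delta=\delta(\eps)>0$, and $\E\rho^8=O(d^4)$. Composing $\W_n$ with an independent uniform rotation of $\R^n$ preserves its law and makes the minimizing vector uniform on the sphere of radius $\rho$. The sum of the eighth powers of its entries then has mean at most $105n^{-3}\E\rho^8=O(d)$. For $\ell(t)=t^2+\eta t^8$ with small fixed $\eta>0$, we get
\[
\E\min_{x\in\N}\sum_j\ell(x^*W_jx)\leq2(1-2\delta)d .
\]
By Proposition \ref{prop:transfer}, with probability tending to one, some $x_0\in\N$ satisfies $\sum_j\ell(x_0^*A_jx_0)\leq2(1-\delta)d$. Lemma \ref{lem:flat} provides $x\in S^{d-1}$ such that $z=\A_n(xx^*)$ has $\|z\|\leq(1-\delta/3)\sqrt{2d}$ and $\|z\|_{\ell_\infty}=O(k^{1/3})$. By Proposition \ref{prop:ball}, $z=\A_n(X)$ for a positive definite $X$ of trace one, and this $X$ solves \eqref{eq:sdp}.
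\end{proof}

\section{Signal reconstruction for subspaces of arbitrary dimension}\label{sec:all}

We now drop the assumption that $\kappa$ is large.

\begin{theorem}\label{th:all}
There are absolute constants $C,c,\mu>0$ such that the following holds for all $1\leq k<d$. If $k\leq d/2$ and $n\geq10d$, or if $n\geq21d$, then $\{V_j\}_{j=1}^n$ is $\mu$-stable with probability at least $1-Ce^{-cn}$. In particular, $xx^*$ is then the unique solution to \eqref{eq:sdp} for all $x\in\R^d$.
\end{theorem}

The dimensions $k$ and $d-k$ are not interchangeable here, because \eqref{eq:sdp} does not prescribe the trace.

\subsection{A comparison inequality for several vectors}
For bounded $\kappa$, the projectors are close to multiples of Wishart matrices, and we use the following auxiliary result.

\begin{proposition}\label{prop:matrix}
Fix a positive semidefinite matrix $\Sigma\in\R^{m\times m}$, and let $\mathcal U=\{U\in\R^{d\times m}:U^*U=\Sigma\}$. Let $d\to\infty$ and $N=O(d)$, and let $G\in\R^{N\times d}$ be standard Gaussian. If $\Phi:\R^{N\times m}\to\R$ is $1$-Lipschitz in the Frobenius norm and $U_0\in\mathcal U$, then
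\[
\E\max_{U\in\mathcal U}\Phi(GU)\leq\E\Phi(GU_0)+\sqrt{d\trace(\Sigma)}+o(\sqrt d).
\]
\end{proposition}

For $m=1$, this is a consequence of Gordon's inequality. Montanari and Zhou \cite{MZ} obtained the corresponding bound for empirical distributions, sharp for $m=1$ and up to an absolute factor for $m>1$. We need the factor to be one, and we give a proof in Appendix \ref{app:matrix}.

\subsection{Proof of Theorem \ref{th:all}}
Theorem \ref{th:sharp}(a) with $\eps=1$ covers $\kappa\geq\kappa_0$. For a single pair $(k,d)$, the projectors of rank $k$ span $\mathscr H$. As $\mathcal G_{k,d}$ is a connected analytic manifold, $d(d+1)/2$ random ones almost surely do so, and they are $\mu$-stable with probability at least $\frac{15}{16}$ for small $\mu$. By Lemma \ref{lem:blocks}, finitely many pairs can thus be absorbed into the constants. By the same lemma, it remains to consider fixed $\kappa$ and $d\to\infty$ in the two cases
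\[
\text{(I)}\quad k=\kappa,\ n=10d,\qquad\qquad\text{(II)}\quad k=d-\kappa,\ n=21d,
\]
and to prove stability with exponentially small failure probability. From now on, constants may depend on $\kappa$.

\smallskip
\noindent\emph{Step 1: reduction to Gaussian vectors.}
Let $Q_j=P_j$ in case (I) and $Q_j=I-P_j$ in case (II). We realize $Q_j$ as the projector onto the range of a standard Gaussian $G_j\in\R^{d\times\kappa}$, and stack the $G_j^*$ into $G\in\R^{n\kappa\times d}$. For any fixed $\eta>0$, except with exponentially small probability, $\|G\|_\infty\leq C\sqrt d$ and $(1-\eta)G_jG_j^*\preceq dQ_j\preceq(1+\eta)G_jG_j^*$ for all $j$. Then
\begin{equation}\label{eq:wishart}
\sum_j|\langle dQ_j-G_jG_j^*,H\rangle|\leq C^2\eta d\|H\|_1,\quad\text{for all $H\in\mathscr H$.}
\end{equation}
Consider $H=xx^*-UU^*$ with $U^*x=0$ and $\|x\|^2+\|U\|_{HS}^2=2$, together with $\theta\in\R$. In case (I), we require $\theta=0$. In case (II), we require $\|x\|=1$ and $|\theta|\leq\sqrt{2\kappa}(4C_0+1)$. We shall show that, uniformly,
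\begin{equation}\label{eq:goal}
\sum_j|\langle G_jG_j^*,H\rangle+\theta|\geq cd .
\end{equation}
In case (I), $H$ runs through all matrices of nuclear norm $2$ with at most one positive eigenvalue, so \eqref{eq:wishart} and \eqref{eq:goal} give stability. In case (II), $H$ runs through $\K$ and $\langle A_j,H\rangle=-\langle dQ_j,H\rangle/(d\nu)$. We then obtain \eqref{eq:margin}, and Proposition \ref{prop:det} applies because $k\to\infty$.

Write $\theta_\pm=\max(\pm\theta,0)$. The left-hand side of \eqref{eq:goal} is at least $D^2$, where
\[
D:=\Big\|\Big(\sqrt{\|G_j^*x\|^2+\theta_+}-\sqrt{\|G_j^*U\|_{HS}^2+\theta_-}\Big)_{j=1}^n\Big\| .
\]
Note that $D$ is a $\sqrt2$-Lipschitz function of the matrix $(Gx,GU)$.

\smallskip
\noindent\emph{Step 2: fixed $x$, $U$, and $\theta$.}
We claim that $\E D^2\geq(4+c')d$, with $c'>0$ depending only on $\kappa$. Let $\chi$ be the norm of a standard Gaussian vector in $\R^\kappa$. The vectors $G_j^*x$ and $G_j^*U$ are independent, and we bound the mean of the second square root by Jensen's inequality. In case (I), and in case (II) with $\theta\leq0$, this gives
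\[
\frac1n\E D^2\geq2\kappa+|\theta|-2\sqrt{\kappa+|\theta|}\;\E\chi\geq2\kappa-2\sqrt\kappa\,\E\chi>\frac25 .
\]
For $\kappa=1$, the last step is $2-2\sqrt{2/\pi}=0.404\ldots$. For $\kappa\geq2$, Watson's inequality $\E\chi\leq\kappa/\sqrt{\kappa+1/2}$, see \cite{Wa}, gives a value larger than $\kappa/(2\kappa+1)$.

In case (II) with $\theta\geq0$, let $y=2/(2\kappa+3)$ and $w=(1+y)^{\kappa/2}e^{-y\chi^2/2}$, so that $\E w=1$. From $2\sqrt{\kappa(\chi^2+\theta)}\leq w(\chi^2+\theta)+\kappa/w$, we get
\[
\frac1n\E D^2\geq2\kappa-\E w\chi^2-\kappa\E w^{-1}=\kappa\Big(2-\frac1{1+y}-(1-y^2)^{-\kappa/2}\Big)>\frac4{21}.
\]
Indeed, the value is $0.194\ldots$ for $\kappa=1$, and Bernoulli's inequality bounds it below by $\kappa/(2\kappa+5)$ for $\kappa\geq2$. This proves the claim. Since $\Var D\leq2$, there is $\delta=\delta(\kappa)>0$ with $\E D\geq(2+4\delta)\sqrt d$ for large $d$.

\smallskip
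\noindent\emph{Step 3: uniformity.}
We work on the event $\|G\|_\infty\leq C\sqrt d$, and we may assume that $U\in\R^{d\times d}$ has orthogonal columns. Let $J\in\R^{d\times m}$ have independent entries $\pm m^{-1/2}$ with equal probabilities. Then $\|UJ\|_{HS}=\|U\|_{HS}$. Moreover, $\Var\|BJ\|^2_{HS}\leq\frac2m\|B\|_{HS}^4$ for every matrix $B$ with $d$ columns, so that $\E(\|BJ\|_{HS}-\|B\|_{HS})^2\leq\frac2m\|B\|_{HS}^2$. Hence, for some $J$, replacing $U$ by $UJ$ changes $D$ by at most $2C\sqrt{d/m}$. We fix $m$ such that this is at most $\delta\sqrt d$.

Now $U$ has $m$ columns. Fix $\theta$ and the Gram matrix $\Sigma$ of $(x,U)$, whose trace is $2$. Proposition \ref{prop:matrix}, applied to $-D/\sqrt2$, and Step 2 show that the minimum of $D$ over all $(x,U)$ with this Gram matrix has mean at least $(4\delta-o(1))\sqrt d$. By Gaussian concentration, it is at least $3\delta\sqrt d$ except with exponentially small probability. Finally, $(x,U)=O\Sigma^{1/2}$, where $O$ has orthonormal columns, so $D/\sqrt d$ is uniformly equicontinuous in $(\Sigma,\theta)$. A finite net of these parameters costs another $\delta\sqrt d$. Altogether, $D\geq\delta\sqrt d$ uniformly, which proves \eqref{eq:goal}. \qed

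\subsection{Stability}
Suppose that we observe $f_j=\|P_jx\|^2+\omega_j$ with arbitrary errors $\omega_j$, and let $\hat X$ minimize $\sum_j|\langle X,P_j\rangle-f_j|$ over $X\succeq0$. Then $\sum_j|\langle\hat X-xx^*,P_j\rangle|\leq2\|\omega\|_{\ell_1}$. On the events of Theorems \ref{th:sharp}(a) and \ref{th:all}, we obtain, for all $x$ and $\omega$,
\[
\|\hat X-xx^*\|_1\leq\frac{\sqrt2}\mu\sqrt{\frac{d^3}{k(d-k)}}\;\frac{\|\omega\|_{\ell_1}}n .
\]
No reconstruction method has a better dependence on $k$ and $d$. Indeed, by \eqref{eq:ui}, errors with $\|\omega\|_{\ell_1}/n\leq4C_0\nu$ can turn the measurements of a unit vector into those of an orthogonal one.

\appendix

\section{Proof of Theorem \ref{th:gauss}(b)}\label{app:gauss}

Let $\rho_n:=\min_{x\in S^{d-1}}\|\W_n(xx^*)\|$. We first work slightly above the threshold. Fix $1/3<q<q_*$, put $u=\frac1q-q$, and let $n/d\to\alpha=\alpha(q)>7$. We shall prove that
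\begin{equation}\label{eq:ld}
\Prob(\rho_n^2\leq2d+1)\geq e^{d\Theta(q)-o(d)} .
\end{equation}
This implies the assertion. Indeed, $\rho_n$ is $1$-Lipschitz in $(W_1,\ldots,W_n)$, so \eqref{eq:ld} and Gaussian concentration give $\E\rho_n^2\leq2d(1+\sqrt{|\Theta(q)|})^2+o(d)$. For $n'\leq n$, averaging over all subsets of $n'$ measurements gives $\E\rho_{n'}^2\leq\frac{n'}n\E\rho_n^2$. It remains to let $q\uparrow q_*$.

\smallskip
\noindent\emph{Step 1: conditioning on a critical point.}
Consider $F(x)=\frac12\|\W_n(xx^*)\|^2$ on the sphere, and write
\[
W_j=\begin{pmatrix}z_j&g_j^*/\sqrt2\\ g_j/\sqrt2&W_j'\end{pmatrix},
\]
where $z\in\R^n$, $g_j\in\R^{d-1}$, and $W_j'$ are independent and standard Gaussian. Given $z$, a rotation of $\R^n$ allows us to assume that $z=(\rho,0,\ldots,0)$ with $\rho=\|z\|$. The spherical gradient of $F$ at $e_1$ is then $\sqrt2\rho g_1$. Its density at zero is $(4\pi\rho^2)^{-(d-1)/2}$, and conditioning on its vanishing sets $g_1=0$. For $y\in S^{d-2}$ and $0\leq\tau\leq1$, we put
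\begin{gather*}
w(y):=y^*W_1'y,\qquad\xi_\tau(y):=\big(\sqrt{1-\tau}\,\langle g_j,y\rangle+\sqrt\tau\,y^*W_j'y\big)_{j=2}^n,\\
D_\tau(y):=(1-\tau)\rho w(y)+\tau w(y)^2+\|\xi_\tau(y)\|^2-\rho^2 .
\end{gather*}
Every line in $\R^d$ contains a vector $x=(\sqrt{1-\tau},\sqrt{2\tau}\,y)$, and expanding the squares with $g_1=0$ gives
\begin{equation}\label{eq:expand}
\|\W_n(xx^*)\|^2-\rho^2\|x\|^4=4\tau D_\tau(y).
\end{equation}
Moreover, $D_0(y)=y^*My$ with $M:=\sum_{j\geq2}g_jg_j^*+\rho W_1'-\rho^2I$, and the spherical Hessian of $F$ at $e_1$ is $2M$.

\smallskip
\noindent\emph{Step 2: the critical point is the global minimum.}
We claim that there is $\delta>0$ such that, uniformly for $2d\leq\rho^2\leq2d+1$,
\begin{equation}\label{eq:global}
\Prob\big(D_\tau(y)\geq\delta d\text{ for all $\tau$ and $y$}\big)\to1 .
\end{equation}
With probability tending to one, $|w|$, $\|\xi_0\|$, and $\|\xi_1\|$ are bounded by $C\sqrt d$ on $S^{d-2}$, cf.~\eqref{eq:Wnorm}. Then $D_\tau(y)/d$ is uniformly equicontinuous in $\tau$ and $\rho/\sqrt d$. By compactness, it suffices to treat $\rho^2=2d$ and one fixed $\tau\in[0,1]$, with $\delta$ depending on $\tau$.

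Call $(a,b,h)$, with $a\geq0$ and $b>0$, \emph{admissible} if there is $\lambda>0$ such that
\[
as+br-h\leq\lambda\big((1-\tau)s+\tau s^2+r^2-1\big),\quad\text{for all $s,r\in\R$.}
\]
In this case, $D_\tau(y)\leq\delta\rho^2$ implies $aw(y)+b\|\xi_\tau(y)\|\leq(h+\lambda\delta)\rho$. Conditionally on $W_1'$, we apply Lemma \ref{lem:compare}(a) to the unit vectors $(\sqrt{1-\tau}\,y,\sqrt\tau\,yy^*)$, with $\beta=b\sqrt{d/2}$ and $f=-\frac abw$. We then average over $W_1'$ and apply Lemma \ref{lem:compare}(b) with $\beta_1^2=(a^2+\tau b^2)/2$ and $\beta_2^2=(1-\tau)b^2/2$. Markov's inequality yields $\Prob(\min_yD_\tau(y)\leq\delta\rho^2)\leq e^{d(\Xi+\lambda\delta)+o(d)}$, where
\[
\Xi:=h+\frac{a^2}4+\psi(N)-\alpha\psi\Big(\frac b{\sqrt{2\alpha}}\Big),\qquad N:=\sqrt{a^2+\frac{1+\tau}2b^2}.
\]
So it is enough to find an admissible triple with $\Xi<0$.

For $\frac35\leq\tau\leq1$, take $a=0$, $b=u$, and $h=u+\frac{u(1-\tau)^2}{8\tau}$, which is admissible with $\lambda=u/2$. Here, $N\leq u-u(1-\tau)/4$. The concavity of $\psi$, the identity $\psi'(u)=q>\frac13$, and \eqref{eq:Theta} give
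\[
\Xi\leq\Theta(q)+u(1-\tau)\Big(\frac{1-\tau}{8\tau}-\frac q4\Big)\leq\Theta(q)<0 .
\]

For $0\leq\tau\leq\frac35$, let
\[
a_0=1-\tau,\qquad b_0=\sqrt{6+3\tau},\qquad h_0=\frac{5+\tau}2,\qquad\lambda_0=\frac{1+2\tau}{1+\tau}.
\]
Completing the squares shows that this triple is admissible, because
\[
\lambda_0+\frac{b_0^2}{4\lambda_0}+\frac{\tau(1-\tau)^2}{4(1+\tau)(1+2\tau)}=h_0 .
\]
Its positive multiples $t(a_0,b_0,h_0)$ are admissible as well. They have $N=tN_0$, where $N_0=(4+\frac52\tau+\frac52\tau^2)^{1/2}\leq2+\tau=b_0^2/3$. By \eqref{eq:taylor} and $\alpha>7$,
\[
\frac\Xi t\leq L(\tau)-\frac{t\tau b_0^2}8+\frac{t^2N_0^3}{24},\qquad L(\tau):=h_0+N_0-\sqrt{21+\tfrac{21}2\tau}.
\]
Both $N_0$ and $L$ are convex in $\tau$, and
\[
L(0)=-0.082\ldots,\qquad L(\tfrac13)=-0.022\ldots,\qquad L(\tfrac35)=0.104\ldots.
\]
For $\tau\leq\frac13$, a small $t$ therefore gives $\Xi<0$. For $\frac13\leq\tau\leq\frac35$, the choice $t=1/N_0$ gives $\Xi/t\leq L(\tau)-\frac38\tau+\frac1{24}N_0$. This convex function takes the values $-0.053\ldots$ and $-0.014\ldots$ at the endpoints, so it is negative. This proves \eqref{eq:global}.

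\smallskip
\noindent\emph{Step 3: the determinant.}
The spectral distribution of $M/d$ converges in probability to the free convolution of a Marchenko--Pastur law and a shifted semicircle law, see \cite[Chapter 5]{AGZ}. The limit $\pi$ has the $R$-transform $\zeta\mapsto\frac\alpha{1-\zeta}+\zeta-2$. By \eqref{eq:global} at $\tau=0$, the spectrum of $M/d$ lies in a fixed interval $[\delta,C]$ with probability tending to one. Hence, $\pi$ is supported there, and $\frac1d\log\det(M/d)\to\Lambda:=\int\log s\,d\pi(s)$ in probability.

For $t\geq0$, the function $m(t)=\int(s+t)^{-1}d\pi(s)$ satisfies
\[
t=\frac1m+m+2-\frac\alpha{1+m}=\frac1{1+m}\Big(\frac{(1+m)^3}m-\alpha\Big).
\]
As $m(t)$ decreases continuously to zero, $m(0)$ is the smallest positive root of $(1+m)^3/m=\alpha$, which is $q$. Furthermore,
\[
\int\log(s+t)\,d\pi(s)=\alpha\log(1+m)-\log m-\frac{m^2}2+(t-2)m-1,
\]
since both sides have derivative $m(t)$ and equal $\log t+o(1)$ at infinity. Thus, $\Lambda=\alpha\log(1+q)-\log q-q^2/2-2q-1$.

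\smallskip
\noindent\emph{Step 4: the Kac--Rice formula.}
Let $Z$ count the $x\in S^{d-1}$ such that $2d\leq2F(x)\leq2d+1$, the Hessian at $x$ is nondegenerate, and $\pm x$ are the only global minimizers of $F$. Since $Z\leq2$, we have $\E Z\leq2\Prob(\rho_n^2\leq2d+1)$. We apply the Kac--Rice formula \cite[Chapter 6]{AW}. In our finite-dimensional situation, it is the coarea formula on the manifold of pairs $(x,\W_n)$ with $\nabla F(x)=0$ and $F(x)>0$, and so it allows arbitrary Borel conditions on the pair. By orthogonal invariance, Step 1, and \eqref{eq:expand},
\[
\E Z\geq|S^{d-1}|\;\E\Big[1_{\{2d\leq\rho^2\leq2d+1\}}\,(4\pi\rho^2)^{-(d-1)/2}\det(2M)\,1_{\{\min_{\tau,y}D_\tau(y)>0\}}\Big].
\]
Up to factors $e^{o(d)}$, we have $|S^{d-1}|=(2\pi e/d)^{d/2}$, and the condition on $\rho^2$ has probability $\exp(\frac{\alpha d}2(1-\frac2\alpha+\log\frac2\alpha))$. Steps 2 and 3 now give
\[
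\liminf\frac1d\log\E Z\geq\frac12+\frac\alpha2\Big(1-\frac2\alpha+\log\frac2\alpha\Big)+\Lambda=\Theta(q),
\]
where we used $2(1+q)^2/\alpha=2q/(1+q)$. This is \eqref{eq:ld}. \qed

\section{Proof of Proposition \ref{prop:ball}}\label{app:ball}

For a constant $L\geq1$ chosen below and $\lambda\in\R^n$, let
\[
\mathcal Y:=\{Y:\ 0\preceq Y\preceq\tfrac LdI,\ \trace(Y)\leq1\},\qquad f(\lambda):=\max_{Y\in\mathcal Y}\langle\lambda,\A_n(Y)\rangle,
\]
and $\bar f:=\E f$. We shall show that $\langle\lambda,z\rangle\leq(1-\frac\delta8)f(\lambda)$ for all $\lambda$ and all $z$ as in the statement. By separation, $z=(1-\frac\delta8)\A_n(Y)$ with $Y\in\mathcal Y$, and adding a positive multiple of $I$ to $(1-\frac\delta8)Y$ produces $X$.

Both $f$ and $\bar f$ are nonnegative and sublinear. Since $Y\in\mathcal Y$ implies $I/d-Y/L\in\mathcal Y$, we have $f(-\lambda)\leq Lf(\lambda)$. The function $\bar f$ is permutation invariant. By Jensen's inequality and $\E A_j=0$, it does not increase when an entry is set to zero. By convexity, the same holds when entries are shrunk towards zero.

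\smallskip
\noindent\emph{Step 1: flat vectors.}
Let $s=\lceil d/(b\sqrt k)\rceil\leq n$, so that $ks/d\to\infty$ and $b\sqrt{s/d}\to0$. We claim that, for suitable $L=L(\delta)$ and large $k$,
\begin{equation}\label{eq:flat}
\bar f(\lambda)\geq(1-\tfrac\delta2)\sqrt{2d}\,\|\lambda\|\geq\sqrt d\,\|\lambda\|,\quad\text{if }\|\lambda\|_{\ell_\infty}\leq\|\lambda\|/\sqrt s .
\end{equation}
Take $\|\lambda\|=1$ and $Z_j=\sqrt{2/d}\,\lambda_jA_j$. By \eqref{eq:eig}, $\frac1d\trace(Z_j^2)=\lambda_j^2$ and $\|Z_j\|_\infty\leq\sqrt{2d/(ks)}$, so $\sum_j\frac1d\trace|Z_j|^3\to0$. By \eqref{eq:cov}, the centered Gaussian matrix $Z_j'$ with the same covariance is the traceless part of $(1+o(1))\sqrt{2/d}\,\lambda_jW_j$, and $\sum_j\frac1d\E\trace|Z_j'|^3=O(s^{-1/2})\to0$.

Let $\zeta\in\mathbb C\setminus\R$, and let $\phi$ be a smooth function on $\mathbb C$. By H\"older's inequality for Schatten norms, the third derivative of $t\mapsto\phi(\frac1d\trace(B+tZ-\zeta I)^{-1})$ is $O(\frac1d\trace|Z|^3)$, uniformly in $B,Z\in\mathscr H$. Replacing the $Z_j$ by the $Z_j'$ one at a time, as in \cite{Ch}, shows that the spectral distribution of $\sum_jZ_j$ converges in probability to the semicircle law on $[-2,2]$, uniformly in $\lambda$. Now take for $Y$ the projector onto the top $\lfloor d/L\rfloor$ eigenvectors, multiplied by $L/d$. For large $L$, this gives \eqref{eq:flat}.

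\smallskip
\noindent\emph{Step 2: arbitrary vectors.}
Suppose that $\lambda$ is supported in a set of $s$ indices and has entries of one sign. Averaging over the permutations of this set and using \eqref{eq:flat} gives $\bar f(\lambda)\geq\sqrt{d/s}\,\|\lambda\|_{\ell_1}$. With arbitrary signs, half of this bound remains.

For general $\lambda$, let $\tau\geq0$ be the largest number with $\sum_j\min(\lambda_j^2,\tau^2)=s\tau^2$. Let $\lambda'$ arise from $\lambda$ by clipping the entries to $[-\tau,\tau]$, and let $\lambda''=\lambda-\lambda'$. Then \eqref{eq:flat} applies to $\lambda'$, and $\lambda''$ has at most $s$ nonzero entries, also if $\tau=0$. Hence,
\[
\bar f(\lambda)\geq\max\Big((1-\tfrac\delta2)\sqrt{2d}\,\|\lambda'\|,\ \tfrac12\sqrt{d/s}\,\|\lambda''\|_{\ell_1}\Big).
\]
It follows that $\|\lambda\|=o(\bar f(\lambda))$ uniformly, and that, for large $k$,
\begin{equation}\label{eq:mean}
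\langle\lambda,z\rangle\leq\|\lambda'\|\|z\|+b\|\lambda''\|_{\ell_1}\leq(1-\tfrac\delta4)\bar f(\lambda).
\end{equation}

\smallskip
\noindent\emph{Step 3: concentration.}
We argue as in Milman's proof of Dvoretzky's theorem. Write $P_j=O_jPO_j^*$ with a fixed projector $P$ and independent uniform $O_j\in SO(d)$. Since $\|OPO^*-O'PO'^*\|_1\leq2\sqrt k\|O-O'\|_{HS}$ and $d\nu\geq\sqrt k$, the value $f(\lambda)$ is $2L\|\lambda\|$-Lipschitz on $SO(d)^n$ with the Euclidean metric. A $1$-Lipschitz function on this space deviates from its mean by more than $t$ with probability at most $2e^{-(d-2)t^2/24}$, see \cite[Theorem 5.17]{Me}. As $\|\lambda\|=o(\bar f(\lambda))$, for fixed $\eta\in(0,\frac12)$ the probability of $|f(\lambda)-\bar f(\lambda)|>\eta\bar f(\lambda)$ decays faster than every exponential in $d$.

The unit sphere of the norm $\max(\bar f(\lambda),\bar f(-\lambda))$ has an $\eta$-net with at most $(3/\eta)^n$ points. With probability tending to one, $|f-\bar f|\leq\eta$ on the net. Sublinearity then gives $f\leq\frac{1+\eta}{1-\eta}\leq3$ on the sphere, and consequently $f\geq\bar f-5\eta\geq(1-5\eta L)\bar f$ there. For small $\eta$, this and \eqref{eq:mean} conclude the proof. \qed

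\section{Proof of Lemma \ref{lem:flat}}\label{app:flat}

If $k\geq\sqrt d$, then $x=x_0$ works, because $\|\A_n(x_0x_0^*)\|_{\ell_\infty}\leq(Cd)^{1/8}=O(k^{1/4})$. So let $k<\sqrt d$, and put $r_j(x):=\sqrt d\|P_jx\|-\sqrt k$ for $x\in\R^d$. For unit vectors,
\begin{equation}\label{eq:r}
x^*A_jx=r_j(x)\,\frac{r_j(x)+2\sqrt k}{d\nu},\qquad d\nu=(1-o(1))\sqrt{2k}.
\end{equation}
In particular, $|r_j(x_0)|\leq\sqrt2|x_0^*A_jx_0|$, so $\sum_jr_j(x_0)^8=O(d)$.

We use two events whose probabilities tend to one. First, \eqref{eq:ui} gives $\|\sum_jP_j\|_\infty=O(k)$, so that $r=(r_j)_{j=1}^n$ is $O(\sqrt{dk})$-Lipschitz. Second,
\begin{equation}\label{eq:rip}
\Big\|\sum_{j\in S}v_j\Big\|^2\geq\frac14\sum_{j\in S}\|v_j\|^2,\quad\text{whenever $|S|\leq dk^{-3/2}$ and $v_j\in V_j$.}
\end{equation}
To see this, realize $V_j$ as the range of a standard Gaussian $G_j\in\R^{d\times k}$. The matrix $(G_j)_{j\in S}$ has $o(d)$ columns, so its singular values lie in $[\frac23\sqrt d,\frac43\sqrt d]$ except with probability $e^{-cd}$. There are only $e^{o(d)}$ such sets $S$, and \eqref{eq:rip} follows.

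Let $b=k^{1/3}$ and $F(x):=(\sum_j(|r_j(x)|-b)_+^2)^{1/2}$. Then $F(x_0)^2\leq b^{-6}\sum_jr_j(x_0)^8=O(d/k^2)$. Let $x_1$ minimize $F(x)+\frac14\sqrt d\|x-x_0\|$ over $\R^d$. Comparison with $x_0$ gives $\|x_1-x_0\|=O(1/k)$, and hence $\|r(x_1)-r(x_0)\|^2=O(d/k)$. The set $S=\{j:|r_j(x_1)|>b\}$ therefore has $O(db^{-8}+d/(kb^2))=O(dk^{-5/3})$ elements.

Suppose that $S$ is not empty. For each $j\in S$, there is a unit vector $v_j\in V_j$ with
\[
|r_j(x_1+h)|\leq|r_j(x_1)|+\sqrt d\langle v_j,h\rangle+o(\|h\|),\quad h\to0.
\]
It is $\pm P_jx_1/\|P_jx_1\|$ if $P_jx_1\neq0$, and arbitrary otherwise. The remaining indices contribute $O(\|h\|^2)$ to $F^2$. Thus, $F(x_1+h)\leq F(x_1)+\langle v,h\rangle+o(\|h\|)$, where
\[
v=\frac{\sqrt d}{F(x_1)}\sum_{j\in S}(|r_j(x_1)|-b)v_j .
\]
By \eqref{eq:rip}, $\|v\|\geq\frac12\sqrt d$, which contradicts the minimality of $x_1$. Hence, $|r_j(x_1)|\leq b$ for all $j$.

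Put $x=x_1/\|x_1\|$. Since $\|x_1\|=1+O(1/k)$, we have $|r_j(x)|\leq b+o(1)$ and $\|r(x)-r(x_0)\|=o(\sqrt d)$. The fraction in \eqref{eq:r} equals $\sqrt2+o(1)$ whenever $|r_j|\leq2b$, and the entries of $r(x_0)$ exceeding $b$ in modulus have Euclidean norm $O(\sqrt d/k)$. Both assertions follow. \qed

\section{Proof of Proposition \ref{prop:matrix}}\label{app:matrix}

Gaussian interpolation proves the inequality if the overlap matrices $U^*U'$ are symmetric. Panchenko \cite{Pa} discovered that identities of Ghirlanda--Guerra type \cite{GG} enforce such a symmetry, and Mourrat \cite{Mo} that they hold at points where the parameters of a perturbation are optimized. We use both ideas and prove what is needed.

Let $T\subset\mathcal U$ be an $\eta$-net with $\log|T|\leq C_\eta d$. Restricting the maximum to $T$ costs $O(\eta\sqrt d)$. By mollification, we may assume that $\Phi$ is smooth with bounded second derivatives.

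Let $U_a$ denote the columns of $U$. We enumerate all maps
\[
U\mapsto U_{a_1}\otimes\cdots\otimes U_{a_p}\pm U_{b_1}\otimes\cdots\otimes U_{b_p},\quad p\geq1,
\]
as $\zeta_1,\zeta_2,\ldots$, scaled by positive constants so that $\|\zeta_i\|^2\leq2^{-i}$ on $\mathcal U$. The kernels $K_i(U,U')=\langle\zeta_i(U),\zeta_i(U')\rangle$ are fixed polynomials in the entries of $U^*U'$, hence constant on the diagonal. By polarization, they span, together with the constants, all polynomials in $U^*U'$ that are invariant under transposition. Let $Y_i$ be centered Gaussian processes on $T$ with covariances $d^{4/5}K_i$. Let $Z\in\R^{N\times m}$ and $\Gamma\in\R^{d\times m}$ be standard Gaussian, and take all of these independent of each other and of $G$.

Fix $\beta>0$. For $t\in[0,1]$, a positive semidefinite $\Lambda\in\R^{m\times m}$, and $x\in\R^d$, we define
\begin{align*}
\mathsf H(U)&:=\beta\sqrt d\,\Big(\Phi\big(\sqrt t\,GU+\sqrt{1-t}\,Z\Sigma^{1/2}\big)+\trace(U^*\Gamma\Lambda^{1/2})\Big)+\sum_{i=1}^dx_iY_i(U),\\
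F(t,\Lambda,x)&:=\E\log\sum_{U\in T}e^{\mathsf H(U)},\\
\varphi(t)&:=\max\big\{F(t,\Lambda,x)-d\|x-\mathbf1\|^2:\ \Lambda\succeq0,\ \trace(\Lambda)=1-t,\ x\in\R^d\big\},
\end{align*}
where $\mathbf 1=(1,\ldots,1)$. Jensen's inequality gives $0\leq F(t,\Lambda,x)-F(t,\Lambda,0)\leq\frac12d^{4/5}\|x\|_{\ell_\infty}^2$. Hence, $\varphi$ is continuous, every maximizer has $\|x-\mathbf1\|=o(1)$, and
\begin{align*}
\varphi(1)&\geq\beta\sqrt d\;\E\max_{U\in T}\Phi(GU),\\
\varphi(0)&\leq\beta\sqrt d\,\big(\E\Phi(GU_0)+\sqrt{d\trace(\Sigma)}\big)+C_\eta d+o(d).
\end{align*}
It suffices to show that $\varphi(1)\leq\varphi(0)+o(d)$, and then to let $\beta\to\infty$ and $\eta\to0$.

\smallskip
\noindent\emph{Step 1: derivatives.}
Let $U^1,U^2,\ldots$ be conditionally independent samples from the measure on $T$ proportional to $e^{\mathsf H}$, and include them in $\E$. Let $B^l$ be the gradient of $\Phi$ at the argument belonging to $U^l$, so that $\|B^l\|_{HS}\leq1$. Write $\Sigma-(U^1)^*U^2=M+\Omega$, where $M=\frac12(U^1-U^2)^*(U^1-U^2)\succeq0$ and $\Omega$ is antisymmetric. The covariances in $\mathsf H$ are affine in $(t,\Lambda)$, so $F$ is continuously differentiable up to the boundary, and Gaussian integration by parts gives
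\[
\nabla_\Lambda F=\frac{\beta^2d}2\,\E M,\qquad\partial_tF=\frac{\beta^2d}2\,\E\trace\big(B^1(M+\Omega)(B^2)^*\big).
\]
By the Cauchy--Schwarz inequality and the symmetry between the two samples,
\begin{equation}\label{eq:dt}
\partial_tF\leq\frac{\beta^2d}2\Big(\E\langle(B^1)^*B^1,M\rangle+\E\|\Omega\|_{HS}\Big).
\end{equation}
From now on, $t=t_d\in(0,1]$ is an arbitrary sequence, and $(\Lambda,x)$ is a maximizer for $\varphi(t)$. The resulting estimates are thus uniform in $t$.

\smallskip
\noindent\emph{Step 2: the Ghirlanda--Guerra identities.}
Fix $i$, and let $y=2d(x_i-1)$. Maximality gives $F(t,\Lambda,x\pm se_i)-F(t,\Lambda,x)\mp sy\leq ds^2$ for $s>0$. The random variable $\log\sum_Te^{\mathsf H}$ has standard deviation $O(\sqrt d)$ by Gaussian concentration. Let $\E'$ denote the average over $U^1$ alone. For $s=d^{-1/4}$, Jensen's inequality yields
\[
s\,\E|Y_i(U^1)-y|\leq\log2+\E\max_\pm\log\E'e^{\pm s(Y_i(U^1)-y)}\leq ds^2+O(\sqrt d),
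\]
so $\E|Y_i(U^1)-y|=O(d^{3/4})$. If $f$ is a bounded function of $G$, $Z$, and $U^1,\ldots,U^l$, then integration by parts gives
\[
\E fY_i(U^1)=x_id^{4/5}\,\E f\Big(\sum_{j=1}^lK_i(U^1,U^j)-lK_i(U^1,U^{l+1})\Big).
\]
The left-hand side is $y\E f+o(d^{4/5})$. Eliminating $y$ by means of the case $f=1$, we obtain
\begin{equation}\label{eq:gg}
l\,\E fK(U^1,U^{l+1})=\E f\;\E K(U^1,U^2)+\sum_{j=2}^l\E fK(U^1,U^j)+o(1)
\end{equation}
for $K=K_i$. By linearity, \eqref{eq:gg} holds for every fixed polynomial $K$ in $U^*U'$ that is invariant under transposition. Taking $l=1$ and the entries of $(B^1)^*B^1$ and of $M$, we get
\begin{equation}\label{eq:decouple}
\E\langle(B^1)^*B^1,M\rangle=\langle\E(B^1)^*B^1,\E M\rangle+o(1)\leq\|\E M\|_\infty+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 3: the antisymmetric part vanishes.}
The following count is modeled on the proof of Talagrand's positivity principle. Fix column indices $a,b$ and $\delta>0$, and put $\omega_{jl}=\langle U_a^j,U_b^l\rangle-\langle U_b^j,U_a^l\rangle=-\omega_{lj}$. Join $j$ and $l$ by an edge if $|\omega_{jl}|>\delta$. The cliques of this graph have a size bounded in terms of $\delta$ and $\Sigma$. Indeed, a tournament on $2^r$ vertices contains a transitive one on $r$ vertices, so a clique of size $2^r$ yields, after relabeling, $\omega_{jl}>\delta$ for all $1\leq j<l\leq r$. Hilbert's inequality then bounds $r$:
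\[
\delta r(\log r-1)\leq\sum_{j<l}\frac{\omega_{jl}}{l-j}=\sum_{j\neq l}\frac{\langle U_a^j,U_b^l\rangle}{l-j}\leq\pi r\trace(\Sigma).
\]

Pass to a subsequence along which the bounded array $(\omega_{jl})$ converges in distribution. The limit is exchangeable and obeys the same clique bound. It satisfies \eqref{eq:gg} without error for continuous functions $f$ of the array and polynomials $K$ in $\omega^2$, and hence also for indicator functions. Let $p_l$ be the limiting probability that $1$ is joined to all of $2,\ldots,l$. Then $lp_{l+1}=(l-1+p_2)p_l$. If $p_2>0$, it follows that $lp_l\to\infty$. However, $lp_l$ is the expected number of vertices in $\{1,\ldots,l\}$ that are joined to all the others, and these form a clique. Thus, $p_2=0$. As $\delta$, $a$, $b$, and the subsequence were arbitrary, $\E\|\Omega\|_{HS}\to0$.

\smallskip
\noindent\emph{Step 4: conclusion.}
Let $v$ be a unit eigenvector for the largest eigenvalue of $\E M$. By \eqref{eq:dt}, \eqref{eq:decouple}, and Step 3, we have $\partial_tF\leq\langle\nabla_\Lambda F,vv^*\rangle+o(d)$ at every maximizer, uniformly in $t\in(0,1]$. Since $(\Lambda+svv^*,x)$ competes in the definition of $\varphi(t-s)$,
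\[
\liminf_{s\downarrow0}\frac{\varphi(t-s)-\varphi(t)}s\geq\langle\nabla_\Lambda F,vv^*\rangle-\partial_tF\geq-o(d).
\]
As $\varphi$ is continuous, this implies $\varphi(1)\leq\varphi(0)+o(d)$. \qed

\end{document}
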